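\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Hm}{\mathsf{H}}
\newcommand{\Chn}{\mathsf{C}}
\newcommand{\Zyc}{\mathsf{Z}}
\newcommand{\Bnd}{\mathsf{B}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Pers}{\mathsf{Pers}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Zbb}{\mathbb{Z}}
\let\emptyset\varnothing

\title{Computing Zigzag Representatives by Tracing Cycles Backward}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a zigzag filtration, simplices both enter and leave the complex. A bar of
its barcode is therefore represented by a sequence of cycles, one for each
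index, whose classes have to agree under the maps of the zigzag. Dey, Hou, and
Morozov proved that the homology and boundary barcodes can be computed,
together with such representatives, in $O(m^2n)$ time and $O(mn)$ space, where
$m$ is the length of the filtration and $n\le m$ is the maximum size of its
complexes. We give a short, self-contained proof of their theorem. It takes
the cycle that a bar holds when it dies and traces it back to the birth of the
bar, with at most one inner product and one chain addition per index. The same
argument improves the running time to $O(mn^2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Zigzag persistence~\cite{CdS10} summarizes the homology of a growing and
shrinking simplicial complex by a \emph{barcode}. A bar tells us when a
feature is present. To see where it is, we need a \emph{representative}: a
cycle at every index of the bar, chosen so that the classes of consecutive
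cycles correspond under inclusion.

Consider a filtration with $m$ insertions and deletions whose complexes have
at most $n\le m$ simplices. Its barcode can be found in $O(mn^2)$
time~\cite{CdSM09,MO15}, or in matrix multiplication time
$O(m^\omega)$~\cite{MMS11,DH22}. The homology bases that a barcode algorithm
holds at successive indices need not be compatible, however. Keeping them
compatible by adding entire sequences of cycles takes $O(m^2n^2)$ time. Dey,
Hou, and Morozov~\cite{DHM24} reduced this to $O(m^2n)$ time and $O(mn)$
space, both for the zigzag of homology groups and for that of boundary groups.
They encode each representative as a \emph{bundle} of \emph{wires}, prove that
bundles can be added in a certain order of their birth indices, and carry
these additions through a matrix reduction with distinct pivots.

The same authors later found a second route~\cite{DHM25}, which also underlies
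their recent update algorithms~\cite{DHM26}. It reduces the boundary matrix of
a cone, lifts the resulting chains to a prism, and identifies the lifts with
apex classes of the Mayer--Vietoris pyramid. After $O(m^\omega)$
preprocessing, it encodes the representative of a bar in $O(pm\log m)$ time,
where $p$ is the degree of the lifted chain. This is the faster way to obtain
encoded representatives when $n$ is close to $m$, but these bounds do not
imply those of~\cite{DHM24} when $n$ is small.

In this paper, we prove the theorem of~\cite{DHM24} without ever adding two
representatives. We run a left-to-right barcode computation and postpone all
work on the representative of a bar until the bar dies. The whole
representative then comes from its last cycle by a recurrence of the form
\[
y_i=y_{i+1}+\varphi_i(y_{i+1})\,u_i ,
\]
where $u_i$ is a cycle and $\varphi_i$ is a cocycle, both recorded at step $i$
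and shared by all homology bars. Correctness rests on a single invariant
(Proposition~\ref{prop:trace}). The proof needs no wires, bundles, pivots, or
auxiliary complexes, and the only outside fact it uses is that barcodes are
well defined. Since each index of each bar costs $O(n)$ time, the running time
drops to $O(mn^2)$ (Theorem~\ref{thm:main}).

\paragraph{Figure~\ref{fig:example}: a small example.}
The filtration in Figure~\ref{fig:example} inserts two vertices $v,w$ and the
edge $vw$, and then deletes $vw$ and $v$. It shows both halves of the method.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=2.4cm,y=0.8cm]
  \foreach \k in {1,...,5} {\node at (\k,0.9) {$K_{\k}$};}
  \foreach \k in {1,...,4}
    {\fill (\k-0.17,0) circle (2pt) node[below=2pt] {\small $v$};}
  \foreach \k in {2,...,5}
    {\fill (\k+0.17,0) circle (2pt) node[below=2pt] {\small $w$};}
  \draw[thick] (2.83,0) -- (3.17,0);
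  \node at (1.5,0) {$\hookrightarrow$};
  \node at (2.5,0) {$\hookrightarrow$};
  \node at (3.5,0) {$\hookleftarrow$};
  \node at (4.5,0) {$\hookleftarrow$};
  \node[anchor=east] at (0.6,-1.5) {list $Z_i$:};
  \node at (1,-1.5) {$(\underline{v})$};
  \node at (2,-1.5) {$(\underline{v},\,w)$};
  \node at (3,-1.5) {$(\underline{v})$};
  \node at (4,-1.5) {$(v+w,\,\underline{v})$};
  \node at (5,-1.5) {$(\underline{w})$};
  \node[anchor=east] at (0.6,-2.4) {trace $y_i$:};
  \foreach \k in {1,2,3} {\node at (\k,-2.4) {$v$};}
  \foreach \k in {4,5} {\node at (\k,-2.4) {$w$};}
\end{tikzpicture}
\caption{A filtration, the ordered homology bases computed from left to right,
and the representative of the bar $[1,5]$ traced from right to left. The list
entry belonging to this bar is underlined.}
\label{fig:example}
\end{figure}

\begin{itemize}
\item Going forward, we keep an ordered list of cycles whose classes form a
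homology basis. The entry for the bar $[1,5]$ holds $v,v,v,v,w$ in turn. This
sequence is not a representative, because $w$ is not homologous to $v$ in
$K_4$.
\item Going backward, we start from the last cycle $w$. We leave it alone,
except when we cross a deletion that created a class. In that case we expand
the cycle in the list and drop the newborn term. Here the deletion of $vw$
created $v+w$. As $w=(v+w)+v$, the cycle becomes $v$, and we obtain the
representative $v,v,v,w,w$.
\end{itemize}

Much of what we use is known. The forward pass is essentially the algorithm of
Carlsson, de~Silva, and Morozov~\cite{CdSM09}, with the same four cases as
in~\cite{DHM24}. We replace its pivots by the standard device of storing a
basis together with its dual; cocycles were used in zigzag computations by
Maria and Oudot~\cite{MO16}. The prefixes of our list span the \emph{right
filtration} of Carlsson and de~Silva~\cite{CdS10}, so the order of the list is
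the birth order of~\cite{MO15,DHM24}. The idea of pulling a decomposition back
along the right filtration comes from the proof of the decomposition theorem
in~\cite{CdS10}. Related changes of basis appear in~\cite{CDN19,JNT21} for
modules given by explicit matrices. Our contribution is the observation that,
on the level of cycles, each step of this pullback is the identity up to a
rank-one correction that the forward pass has already computed. We are not
aware of an earlier $O(mn^2)$ bound for representatives.

\section{Core definitions}\label{sec:def}

The input is a \emph{simplex-wise zigzag filtration}
\[
\Fcal:\ \emptyset=K_0\leftrightarrow K_1\leftrightarrow\cdots
\leftrightarrow K_m ,
\]
where \emph{step} $i$ obtains the simplicial complex $K_{i+1}$ from $K_i$ by
inserting or deleting one simplex. We put $n=\max_i|K_i|$, so that $n\le m$.
Coefficients are in $\Zbb_2$ (see Remark~\ref{rmk:field} for other fields). We
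write $\Chn(K)$, $\Zyc(K)$, $\Bnd(K)$, and $\Hm(K)$ for the chains, cycles,
boundaries, and homology of $K$, summed over all degrees. A chain is
\emph{homogeneous} if all its simplices have the same dimension.

Let $\M$ stand for $\Hm$ or $\Bnd$. The inclusions induce a zigzag module
\[
\M(\Fcal):\ \M(K_0)\leftrightarrow\M(K_1)\leftrightarrow\cdots
\leftrightarrow\M(K_m).
\]
The \emph{interval module} over $[b,d]$ has a copy of $\Zbb_2$ at each index
of $[b,d]$, identity maps between these copies, and zeros elsewhere. The
module $\M(\Fcal)$ is isomorphic to a direct sum of interval modules, and the
multiset of their intervals does not depend on the
decomposition~\cite{Gab72,CdS10}. This multiset is the \emph{homology barcode}
$\Pers^H(\Fcal)$ if $\M=\Hm$, and the \emph{boundary barcode} $\Pers^B(\Fcal)$
if $\M=\Bnd$. To treat both at once, we let $[y]$ denote the homology class of
a cycle $y$ when $\M=\Hm$, and the boundary $y$ itself when $\M=\Bnd$.

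\begin{definition}[Representative; cf.~\cite{MO15,DHM24}]\label{dfn:rep}
A \emph{representative} for a bar $[b,d]$ of $\M(\Fcal)$ is a sequence
$y_b,\dots,y_d$ of cycles of one degree, with $0\ne[y_i]\in\M(K_i)$, that has
the following properties.
\begin{enumerate}[label=(\roman*)]
\item \emph{Compatibility.} For $b\le i<d$, the map between $\M(K_i)$ and
$\M(K_{i+1})$ takes one of $[y_i]$, $[y_{i+1}]$ to the other.
\item \emph{Birth and death.} Let $(i,j)=(b,b-1)$, or let $(i,j)=(d,d+1)$ with
$d<m$. If $K_i\subset K_j$, then $[y_i]$ maps to zero in $\M(K_j)$. If
$K_j\subset K_i$, then $[y_i]$ is not in the image of $\M(K_j)$.
\end{enumerate}
\end{definition}

We work with ordered lists of chains. An \emph{entry} of a list is a variable
that holds a chain. It remains the same entry when a chain is added to it and
when other entries join or leave the list. We write $L[j]$ for the $j$-th
entry of $L$, and also for the chain that it currently holds.

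\begin{definition}[Frame]
A \emph{frame} of $K$ consists of three lists $B,Z,C$ of homogeneous chains
that together form a basis of $\Chn(K)$, such that $|B|=|C|$,
$B[j]=\partial C[j]$ for all $j$, and every entry of $Z$ is a cycle.
\end{definition}

In a frame, $\partial$ vanishes on $B$ and $Z$ and maps $C$ bijectively to
$B$. Hence $B$ is a basis of $\Bnd(K)$, the lists $B$ and $Z$ together form a
basis of $\Zyc(K)$, and the classes of $Z$ form a basis of $\Hm(K)$.

\begin{definition}[Leader]
Let $L$ be a list of linearly independent chains. A chain is \emph{led by} the
entry $e$ in $L$ if it is the sum of $e$ and some (possibly none) of the
entries before $e$.
\end{definition}

\begin{proposition}\label{prop:lead}
Let $L$ be a list of linearly independent chains.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Adding an entry of $L$ to a later entry does not change which chains are
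led by which entries.
\item If we choose for each entry $e$ one chain led by $e$, then the chosen
chains form a basis of the span of $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
A chain is led by $L[k]$ exactly when it lies in the span of the first $k$
entries but not in the span of the first $k-1$. The addition in (i) preserves
all these spans. In (ii), the matrix expressing the chosen chains in terms of
$L$ is triangular with ones on the diagonal.
\end{proof}

\section{Representatives as traces}\label{sec:trace}

We first carry a frame along the filtration, and then read the bars and their
representatives from it. Costs are discussed in Section~\ref{sec:alg}.

\subsection{Moving a frame forward}\label{sec:forward}

The frame of $K_0$ is empty. Given a frame $(B,Z,C)$ of $K_i$, we process step
$i$ as follows. Each of the four cases also singles out a cycle $u_i$.

\begin{description}
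\item[Step $i$ inserts $\sigma$.]
Expand the cycle $\partial\sigma\in\Zyc(K_i)$ in the frame, and define a chain
$c$ from the expansion:
\begin{equation}\label{eqn:expand}
\partial\sigma=\sum_{j\in I}B[j]+\sum_{j\in J}Z[j],
\qquad c=\sigma+\sum_{j\in I}C[j].
\end{equation}
Then $\partial c=\sum_{j\in J}Z[j]$.
\begin{description}
\item[Case 1:] $J=\emptyset$. Append $u_i=c$ to $Z$.
\item[Case 2:] $J\ne\emptyset$. Let $k=\max J$, and add $Z[j]$ to $Z[k]$ for
every other $j\in J$. Now $Z[k]$ holds $u_i=\partial c$. Remove this entry
from $Z$, append $u_i$ to $B$, and append $c$ to $C$.
\end{description}

\item[Step $i$ deletes $\sigma$.]
No boundary in $K_i$ contains $\sigma$, because $\sigma$ is a maximal simplex.
As the frame is a basis, some entry of the concatenated list $ZC$ contains
$\sigma$. Let $x$ be the first such entry, and add $x$ to every later entry of
$ZC$ that contains $\sigma$. Whenever this adds some $C[k]$ to $C[j]$, also
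add $B[k]$ to $B[j]$.
\begin{description}
\item[Case 3:] $x=Z[k]$. Remove $u_i=Z[k]$ from $Z$.
\item[Case 4:] $x=C[k]$. Remove $C[k]$ from $C$, remove $u_i=B[k]$ from $B$,
and \emph{prepend} $u_i$ to $Z$.
\end{description}
\end{description}

In Cases 2 and 4, the cycle $u_i$ is a boundary in the larger of $K_i$ and
$K_{i+1}$.

\begin{proposition}\label{prop:frame}
The resulting lists form a frame of $K_{i+1}$.
\end{proposition}

\begin{proof}
Adding one entry to another turns a basis into a basis. In an insertion, $c$
is $\sigma$ plus a chain of $K_i$, so adjoining $c$ gives a basis of
$\Chn(K_{i+1})$. In a deletion, the additions leave $x$ as the only entry that
contains $\sigma$. The other $|K_i|-1$ entries then lie in $\Chn(K_{i+1})$ and
so form a basis of it.

Only cycles are placed in $Z$ or added to its entries. The relations
$B[j]=\partial C[j]$ persist because an addition to $C[j]$ either adds a cycle
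or is repeated in $B$, and because $B$ and $C$ gain and lose entries in
matching pairs. Finally, all entries stay homogeneous: the expansion of
$\partial\sigma$ in a homogeneous basis involves only one degree, and entries
containing $\sigma$ have the degree of $\sigma$.
\end{proof}

\subsection{Tracing a cycle backward}

Let $(B_i,Z_i,C_i)$ be the frame obtained for $K_i$. When a chain passes from
one list to another, we regard its old entry as ending and a new entry as
beginning. Each entry $e$ of $Z$ or $B$ is thus present at an interval of
indices, which we call its \emph{lifespan}. If step $i$ falls in Case~4, let
\[
\varphi_i:\Chn(K_{i+1})\to\Zbb_2
\]
be the linear map that returns the coefficient of $u_i$ when a chain is
expanded in the frame of $K_{i+1}$.

\begin{definition}[Trace]\label{dfn:trace}
Let $e$ be an entry of $Z$ or $B$ with lifespan $[b,d]$. Its \emph{trace} is
the following sequence $y^e_b,\dots,y^e_d$. The cycle $y^e_d$ is the last
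chain that $e$ holds; this is $u_d$ if $d<m$. For $i=d-1,\dots,b$,
\begin{equation}\label{eqn:trace}
y^e_i=
\begin{cases}
y^e_{i+1}+\varphi_i(y^e_{i+1})\,u_i
  &\text{if $e$ is in $Z$ and step $i$ falls in Case 4,}\\
y^e_{i+1}&\text{otherwise.}
\end{cases}
\end{equation}
\end{definition}

The next proposition is the invariant behind the method. Its inductive proof
shows in particular that $y^e_i$ is a cycle of $K_i$, so that the recurrence
is well defined.

\begin{proposition}\label{prop:trace}
Let $L$ be $Z$ or $B$, and let $e$ be an entry of $L$ with lifespan $[b,d]$.
Then $y^e_i$ is led by $e$ in $L_i$ for every $i\in[b,d]$.
\end{proposition}

\begin{proof}
In all four cases, step $i$ acts on $L$ in two stages. First it adds some
entries to later entries; call the resulting list $L'_i$. Then it removes,
appends, or prepends at most one entry, which gives $L_{i+1}$. By
Proposition~\ref{prop:lead}(i), a chain led by $e$ in $L'_i$ is also led by
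$e$ in $L_i$.

We use downward induction on $i$. The claim holds at $d$, since $y^e_d$ is the
chain held by $e$ in $L'_d$ (in $L_m$ if $d=m$). Now let $b\le i<d$, and
suppose that $y^e_{i+1}$ is the sum of $e$ and some entries before $e$ in
$L_{i+1}$. An entry appended in step $i$ comes after $e$, so it does not occur
in this sum. An entry is prepended only if $L=Z$ and the step falls in Case~4,
and if that entry occurs in the sum, then Equation~\eqref{eqn:trace} cancels
it. All other entries of $L_{i+1}$ appear in $L'_i$, with the same chains and
in the same order. Hence $y^e_i$ is led by $e$ in $L'_i$, and therefore in
$L_i$.
\end{proof}

\begin{theorem}\label{thm:trace}
The lifespans of the entries of $Z$ are the bars of $\Pers^H(\Fcal)$, and the
lifespans of the entries of $B$ are the bars of $\Pers^B(\Fcal)$. The trace of
each entry is a representative for its bar.
\end{theorem}

\begin{proof}
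Let $(\M,L)$ be $(\Hm,Z)$ or $(\Bnd,B)$. The map $y\mapsto[y]$ is an
isomorphism from the span of $L_i$ to $\M(K_i)$. By
Propositions~\ref{prop:trace} and~\ref{prop:lead}(ii), the elements $[y^e_i]$
with $e\in L_i$ therefore form a basis of $\M(K_i)$.

We compute the map of step $i$ in these bases. Write $\{i,i+1\}=\{s,t\}$ with
$K_s\subset K_t$, and let $e\in L_s$.
\begin{itemize}
\item Suppose that $e\in L_t$. By Equation~\eqref{eqn:trace}, the cycles
$y^e_s$ and $y^e_t$ are equal, or else $\M=\Hm$ and they differ by
$u_i\in\Bnd(K_t)$. So $[y^e_s]\mapsto[y^e_t]$.
\item Suppose that $e\notin L_t$. Then $e$ is ended by an insertion or begun
by a deletion, which happens only for $L=Z$, in Cases 2 and 4 respectively. In
Case~2 we have $y^e_s=u_i$ by Definition~\ref{dfn:trace}. In Case~4 we also
have $y^e_s=u_i$, because $y^e_s$ is led by the first entry of $Z_{i+1}$,
which holds $u_i$. As $u_i\in\Bnd(K_t)$, we get $[y^e_s]\mapsto0$.
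\end{itemize}
Thus each trace spans a submodule isomorphic to the interval module over its
lifespan, and $\M(\Fcal)$ is the direct sum of these submodules. This
identifies the barcode.

The two items also give condition (i) of Definition~\ref{dfn:rep} and the
first half of condition (ii). For the second half, they show that the image of
$\M(K_s)$ is spanned by the basis elements $[y^e_t]$ with $e\in L_s\cap L_t$,
so it contains no other basis element. Finally, each trace has a single
degree, because $y^e_d$ is homogeneous and $\varphi_i$ vanishes outside the
degree of $u_i$.
\end{proof}

\section{Algorithm}\label{sec:alg}

The algorithm \textsc{TracedZigzag} carries out Section~\ref{sec:trace} as
written. It remains to say how the expansion in Equation~\eqref{eqn:expand}
and the maps $\varphi_i$ are obtained. Both come from the dual basis of the
frame.

\subsection{Maintenance of the dual basis}\label{sec:dual}

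A simplex takes an unused number from $\{1,\dots,n\}$ when it is inserted and
releases it when it is deleted. Chains and linear functionals are then $0$-$1$
vectors of length $n$, and a sum or an evaluation costs $O(n)$ time. A chain
that lies in two consecutive complexes has the same vector in
both.\footnote{The numbers of $\sigma$ and of its facets can be found by
scanning the current complex. A simplex has at most $\log_2(n+1)$ vertices, so
even a naive comparison of vertex lists takes only $O(n\log^2n)=O(n^2)$ time
per step.}

With each entry $e$ of the frame we store the functional $e^*$ that returns
the coefficient of $e$ in the expansion of a chain. It takes the value $1$ on
$e$ and $0$ on every other entry, and it accompanies the chain when the chain
changes lists. Three operations alter the basis.
\begin{enumerate}
\item \emph{Adding $e$ to $f$.} We add $f^*$ to $e^*$. This is correct because
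$\alpha e+\beta f=(\alpha+\beta)e+\beta(e+f)$.
\item \emph{Adjoining $c$ in an insertion.} We first adjoin $\sigma$, whose
functional is the coefficient of the simplex $\sigma$, and we extend the old
functionals by $e^*(\sigma)=0$. We then turn $\sigma$ into $c$ by $|I|$
additions.
\item \emph{Discarding $x$ in a deletion.} We discard $x^*$ and restrict the
other functionals to $\Chn(K_{i+1})$. Their values on the remaining entries do
not change.
\end{enumerate}
The sets $I$ and $J$ in Equation~\eqref{eqn:expand} are found by evaluating
the stored functionals on $\partial\sigma$. In Case~4, $\varphi_i$ is the
functional stored with the first entry of $Z_{i+1}$.

\subsection{Iteration $i$ of \textsc{TracedZigzag}}

For $i=0,\dots,m-1$, the algorithm does the following.
\begin{enumerate}
\item Update the frame and its dual basis as in Sections~\ref{sec:forward}
and~\ref{sec:dual}. If $Z$ or $B$ gains an entry, label that entry with $i+1$.
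\item Record the numbering of the simplices of $K_{i+1}$, for use in writing
the output. In Case~4, also record $u_i$ and $\varphi_i$.
\item If $Z$ or $B$ has lost an entry, with label $b$, then output the bar
$[b,i]$ and the trace obtained from $u_i$ by Equation~\eqref{eqn:trace}.
\end{enumerate}
After the last iteration, it outputs the bar $[b,m]$ and the trace for each
remaining entry of $Z$ and $B$, where $b$ is the label of the entry.

As in~\cite{DHM24}, the space bound below counts working memory and excludes
the output.

\begin{theorem}\label{thm:main}
\textsc{TracedZigzag} computes $\Pers^H(\Fcal)$, $\Pers^B(\Fcal)$, and a
representative for each of their bars in $O(mn^2)$ time and $O(mn)$ space. In
particular, it runs in $O(m^2n)$ time.
\end{theorem}

\begin{proof}
The output is correct by Theorem~\ref{thm:trace}. An update of the frame and
its dual basis consists of $O(n)$ operations on vectors of length $n$, so all
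updates together take $O(mn^2)$ time. Each cycle of a trace is computed and
written in $O(n)$ time, using at most one evaluation and one sum. There is one
such cycle for each index $i$ and each entry of $Z_i$ or $B_i$, so their
number is
\[
\sum_{i=1}^m\bigl(|Z_i|+|B_i|\bigr)\le mn .
\]
Hence tracing also takes $O(mn^2)$ time. The current frame and its dual basis
occupy $O(n^2)$ space, the records occupy $O(n)$ space per step, and tracing
keeps one cycle at a time. Since $n\le m$, the space is $O(mn)$ and the time
is $O(m^2n)$.
\end{proof}

\begin{remark}
All representatives can also be kept in memory, in encoded form, within the
same space bound. Each step begins at most one bar, so storing the interval
and the last cycle of every bar takes $O(mn)$ space. From these and the
records, Equation~\eqref{eqn:trace} produces the representative of any
requested bar $[b,d]$ in $O((d-b+1)\,n)$ time.
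\end{remark}

\begin{remark}\label{rmk:field}
The proof works over any field, with the same number of field operations. A
chain is led by $e$ if $e$ is the last entry with a nonzero coefficient in its
expansion. In an insertion, we write
$\partial\sigma=\sum_j\beta_jB[j]+\sum_j\alpha_jZ[j]$ and put
$c=\sigma-\sum_j\beta_jC[j]$. Case~2 then also rescales $Z[k]$, which
preserves the span of every prefix. In a deletion, we add the multiples of $x$
that cancel $\sigma$. Adding $\lambda e$ to $f$ subtracts $\lambda f^*$ from
$e^*$, and scaling $e$ by $\lambda$ scales $e^*$ by $\lambda^{-1}$. The plus
sign in Equation~\eqref{eqn:trace} becomes a minus sign, and the equality
$y^e_s=u_i$ in the proof of Theorem~\ref{thm:trace} holds up to a nonzero
scalar.
\end{remark}

\section{Conclusion}

A left-to-right barcode computation already produces what is needed for
compatible representatives. It suffices to record one cycle and one cocycle at
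each deletion that creates a homology class, and to trace every bar back from
its last cycle. This proves the theorem of Dey, Hou, and Morozov~\cite{DHM24}
with the improved running time $O(mn^2)$. It would be interesting to know
whether the records can be repaired after a local change to the filtration, so
that the updates of~\cite{DHM26} could be supported in $O(mn)$ space.

\begin{thebibliography}{99}

\bibitem{CdS10}
G.~Carlsson and V.~de~Silva.
Zigzag persistence.
\emph{Foundations of Computational Mathematics}, 10(4):367--405, 2010.

\bibitem{CdSM09}
G.~Carlsson, V.~de~Silva, and D.~Morozov.
Zigzag persistent homology and real-valued functions.
In \emph{Proc.\ 25th Symposium on Computational Geometry}, pages 247--256,
2009.

\bibitem{MO15}
C.~Maria and S.~Y. Oudot.
Zigzag persistence via reflections and transpositions.
In \emph{Proc.\ 26th ACM-SIAM Symposium on Discrete Algorithms}, 2015.

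\bibitem{MMS11}
N.~Milosavljevi\'c, D.~Morozov, and P.~Skraba.
Zigzag persistent homology in matrix multiplication time.
In \emph{Proc.\ 27th Symposium on Computational Geometry}, 2011.

\bibitem{DH22}
T.~K. Dey and T.~Hou.
Fast computation of zigzag persistence.
In \emph{Proc.\ 30th European Symposium on Algorithms}, 2022.
arXiv:2204.11080.

\bibitem{DHM24}
T.~K. Dey, T.~Hou, and D.~Morozov.
A fast algorithm for computing zigzag representatives.
arXiv:2410.20565, 2024.

\bibitem{DHM25}
T.~K. Dey, T.~Hou, and D.~Morozov.
Apex representatives.
In \emph{Proc.\ 41st Symposium on Computational Geometry}, LIPIcs 332,
article 40, 2025. arXiv:2502.17704.

\bibitem{DHM26}
T.~K. Dey, T.~Hou, and D.~Morozov.
Updating zigzag representatives efficiently.
arXiv:2607.16153, 2026.

\bibitem{MO16}
C.~Maria and S.~Y. Oudot.
Computing zigzag persistent cohomology.
arXiv:1608.06039, 2016.

\bibitem{CDN19}
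G.~Carlsson, A.~Dwaraknath, and B.~J. Nelson.
Persistent and zigzag homology: a matrix factorization viewpoint.
arXiv:1911.10693, 2019.

\bibitem{JNT21}
E.~Jacquard, V.~Nanda, and U.~Tillmann.
The space of barcode bases for persistence modules.
arXiv:2111.03700, 2021.

\bibitem{Gab72}
P.~Gabriel.
Unzerlegbare Darstellungen I.
\emph{Manuscripta Mathematica}, 6:71--103, 1972.

\end{thebibliography}

\end{document}
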